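\documentclass[letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\let\Im\relax
\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
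\title{Trans-Series Solutions of the Degenerate Painlev\'e III Equation:\\
Exact Summation and Asymptotics Uniform in the Monodromy Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The one-parameter families of trans-series solutions of the degenerate Painlev\'e III equation (DP3E),
$u''=\frac{(u')^{2}}{u}-\frac{u'}{\tau}+\frac{1}{\tau}(-8\varepsilon u^{2}+2ab)+\frac{b^{2}}{u}$,
are summed exactly. Each solution differs from a fixed tritronqu\'ee solution by a second logarithmic
derivative of an infinite product whose factors are linear in the Stokes multiplier $s_{0}^{0}$. The
coefficients of these factors are evaluated in terms of complete elliptic integrals, with a relative error
$\OO(\tau^{-2/3})$ that is uniform in their index. The results hold for $|\arg\tau|<\pi-\delta$, uniformly for
all $s_{0}^{0}\in\mathbb{C}$ and all $|a|\leqslant c|\tau|^{2/3}$. They locate every pole in this domain, give
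the exact radius of convergence of the trans-series, and identify the Borel sum of the power series along the
positive semi-axis as the solution with $s_{0}^{0}=\mi\me^{\pi a}$.

\medskip
\textbf{2020 Mathematics Subject Classification.} 33E17, 34M40, 34M50, 34M55, 34M56, 34M60

\medskip
\textbf{Key Words.} Isomonodromy deformations, trans-series, uniform asymptotics, Fredholm determinants
\end{abstract}

\section{Introduction}\label{sec1}
This section has three parts: (i) Subsection~\ref{sec1a} introduces the equation, reviews what is known about
its trans-series solutions, and describes what is added here; (ii) Subsection~\ref{sec1b} collects the required
facts about the Lax pair and the monodromy data; and (iii) Subsection~\ref{sec1c} explains the method, its
origins, and the plan of the paper.

\subsection{The DP3E and Its Trans-Series Solutions}\label{sec1a}
The degenerate Painlev\'e III equation (DP3E) is
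\begin{equation}\label{dp3}
u''=\frac{(u')^{2}}{u}-\frac{u'}{\tau}+\frac{1}{\tau}\bigl(-8\varepsilon u^{2}+2ab\bigr)+\frac{b^{2}}{u},
\qquad\varepsilon=\pm1,\quad a\in\mathbb{C}.
\end{equation}
Its solutions are meromorphic on the universal covering of $\mathbb{C}\setminus\{0\}$ \cite{GLS}. It is assumed
throughout that $\varepsilon b>0$. The scaling $(\tau,u,b)\to(c\tau,u/c,b/c^{2})$ transfers the results to any
$b\neq0$ and to the correspondingly rotated sectors.

The isomonodromy theory of \eqref{dp3} is due to Kitaev and Vartanian \cite{KV1,KV2}, who obtained the
large-$\tau$ asymptotics when the diagonal entries of the connection matrix satisfy $g_{11}g_{22}\neq0$.
Vartanian \cite{V} treated the remaining cases, $g_{22}=0$ (labelled $k=+1$) and $g_{11}=0$ (labelled $k=-1$).
Set
\[
c_{0,k}:=\tfrac12\varepsilon(\varepsilon b)^{2/3}\me^{-2\pi\mi k/3},\qquad
z:=3\sqrt3\,\me^{\mi\pi k/6}(\varepsilon b)^{1/3}\tau^{2/3}.
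\]
Theorem 2.1 of \cite{V} states that, for fixed $a$ and fixed Stokes multiplier $s_{0}^{0}$, as $\tau\to+\infty$,
\begin{equation}\label{var}
u=c_{0,k}\tau^{1/3}\Bigl(1+\sum_{j\geqslant0}\frac{\mathfrak{u}_{j}(k)}{\tau^{(j+2)/3}}\Bigr)
-\frac{\mi\varepsilon(\varepsilon b)^{1/2}\me^{\mi\pi k/4}(2+\sqrt3)^{\mi ka}(s_{0}^{0}-\mi\me^{-\pi a})}
{\sqrt{\pi}\,2^{3/2}3^{1/4}}\,\me^{-z}\bigl(1+\OO(\tau^{-1/3})\bigr).
\end{equation}
The power series diverges in general, so the last term acquires a meaning only after a sum has been assigned to
that series.

The existence of such tronqu\'ee solutions was proved by Lin, Dai and Tibboel \cite{LDT}. Xia \cite{X}, applying
the theory of Costin and Costin \cite{CC}, represented them as Borel-summed trans-series for $|\arg z|<\pi/2$ and
found their first array of poles; the trans-series constant is fixed there, and is not related to the monodromy
data. Generating functions for asymptotic expansions are discussed by Kitaev \cite{K}, and Shimomura \cite{S}
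derived elliptic asymptotics in generic directions for fixed generic data. For large parameters, the algebraic
solutions were analysed by Buckingham and Miller \cite{BM}, and the zero-parameter solutions of the six standard
Painlev\'e equations by Alameddine, Laub and Marchal \cite{ALM}. Asymptotics in which the Stokes data vary with
the independent variable are known for real solutions of other equations: see Bothner \cite{B} for Painlev\'e II,
and Miyahara and Yattselev \cite{MY} for the sinh-Gordon case of Painlev\'e III. In those works, different
formulae serve different ranges of the data.

In the present work, \eqref{var} is replaced by a single exact formula that contains all the exponential terms.
It holds in the sector $|\arg\tau|<\pi-\delta$, part of which is filled with poles, outside a disc whose radius
does not depend on $s_{0}^{0}$. Thus $s_{0}^{0}$ may grow with $\tau$ at any rate. The parameter $a$ may grow like
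a small multiple of $|\tau|^{2/3}$, and the case $\mi a\in\mathbb{Z}$, which is deferred in \cite{V}, is included.
The formula also determines the sum of the power series for which \eqref{var} is valid
(Remark~\ref{remsum}).

\subsection{The Lax Pair, Canonical Solutions, and the Monodromy Data}\label{sec1b}
The facts in this subsection are taken from \cite{KV1} and from Subsections 1.3--1.5 of \cite{V}. Let $u$ solve
\eqref{dp3}, let $\varphi'=a/\tau+b/u$, and set
\[
\D:=\tau\frac{\md}{\md\tau},\qquad\varrho:=\frac{\tau(u'-\mi b)}{2u},\qquad\gamma_{0}:=\frac{b}{4u},\qquad
\gamma_{1}:=\frac{\mi a+1/2-\varrho}{\mi\varepsilon u}.
\]
The $\mu$-part of the Lax pair is
\begin{equation}\label{lax}
\partial_{\mu}\Psi=\mathscr{U}\Psi,\qquad
\mathscr{U}=\begin{pmatrix}
-2\mi\tau\mu-\varrho/\mu&4\mi\varepsilon\tau\me^{\mi\varphi}(1-\gamma_{0}\mu^{-2})\\
-\mi u\me^{-\mi\varphi}\mu^{-2}(1-\gamma_{1}\mu^{2})&2\mi\tau\mu+\varrho/\mu
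\end{pmatrix}.
\end{equation}
With $\sigma_{1},\sigma_{3}$ the Pauli matrices, its canonical solutions are defined by
\begin{align*}
\mathbb{Y}_{j}^{\infty}&=\bigl(\mathrm{I}+\OO(\mu^{-1})\bigr)\me^{-\mi(\tau\mu^{2}+(a-\mi/2)\ln\mu)\sigma_{3}},
&&\mu\to\infty,\quad|\arg(\tau\mu^{2})-j\pi|<\pi,\\
\mathbb{X}_{j}^{0}&=\Psi_{\mathrm{d}}\bigl(\sigma_{1}+\sigma_{3}+\OO(\mu)\bigr)
\me^{-\mi\sqrt{\varepsilon b\tau}\,\mu^{-1}\sigma_{3}},
&&\mu\to0,\quad|\arg(\mu/\sqrt{\varepsilon b\tau})-j\pi|<\pi,
\end{align*}
where $\Psi_{\mathrm{d}}(\tau)$ is a certain invertible diagonal matrix. The Stokes multiplier $s_{0}^{0}$ and the
connection matrix $G=(g_{ij})$ are given by
$\mathbb{X}_{1}^{0}=\mathbb{X}_{0}^{0}\left(\begin{smallmatrix}1&s_{0}^{0}\\0&1\end{smallmatrix}\right)$ and
$\mathbb{Y}_{0}^{\infty}=\mathbb{X}_{0}^{0}G$; they do not depend on $\tau$. Denote by $\mathscr{M}_{+1}$ the set
of solutions $u$ with $g_{22}=0$, and by $\mathscr{M}_{-1}$ the set of those with $g_{11}=0$.

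A second form of the Lax pair is obtained by putting $\mu^{2}=\tau\zeta$ and
\begin{equation}\label{fabry}
\Phi:=\begin{pmatrix}1&-\varepsilon\me^{\mi\varphi}\\0&1\end{pmatrix}\mu^{\sigma_{3}/2}\Psi .
\end{equation}
The function $\Phi$ solves a traceless system that is rational in $\zeta$. For the canonical solutions, at fixed
$\zeta$,
\begin{equation}\label{tpart}
\D\Phi=\bigl(-2\mi\tau^{2}\zeta\sigma_{3}+M(\tau)\bigr)\Phi,\qquad\tr M=0 .
\end{equation}
For $\Psi=\mathbb{Y}_{j}^{\infty}$, one has
$\Phi=(\mathrm{I}+\Phi^{(1)}\zeta^{-1}+\OO(\zeta^{-2}))\me^{-\mi\tau^{2}\zeta\sigma_{3}}(\tau\zeta)^{-\mi a\sigma_{3}/2}$,
where
\begin{equation}\label{ham}
\mi\tau^{2}\tr(\sigma_{3}\Phi^{(1)})=\mathfrak{h}:=\varepsilon\tau u
+\frac14\Bigl(\frac{\tau u'}{2u}-\frac12\Bigr)^{2}+\frac14\Bigl(a+\frac{b\tau}{2u}\Bigr)^{2},
\qquad\D\mathfrak{h}=2\varepsilon\tau u .
\end{equation}

\subsection{The Method and Organisation of the Paper}\label{sec1c}
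Instead of fixing the monodromy data and letting $\tau$ grow, one fixes $\tau$ and asks for which $s_{0}^{0}$ the
solution has a pole there. These values are determined by the eigenvalues of a Schr\"odinger operator. They are
also the zeros of a Fredholm determinant, and therefore determine the solution for every $s_{0}^{0}$.

The reduction of a Lax pair at a pole to a scalar equation is a known device \cite{IN,M}, and its connection with
eigenvalue problems was developed by Bershtein, Gavrylenko and Grassi \cite{BGG}. The exact WKB analysis of the
operator that occurs here was studied by Grassi, Hao and Neitzke \cite{GHN}. The determinant belongs to the class
of Its, Izergin, Korepin and Slavnov \cite{IIKS}; for $a=0$, a determinant representation was used by Tracy and
Widom \cite{TW}. The WKB estimates combine the gluing description of quadratic differentials \cite{BS}, Olver's
error bound \cite{O}, and the Kraus--Nehari inequality \cite{N}.

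The results are stated in Section~\ref{sec2}. The direct monodromy problem at a pole is solved asymptotically in
Section~\ref{sec3}. The inverse problem is solved, and the results are proved, in Section~\ref{sec4}.
Appendix~\ref{app} deals with the elliptic integrals.

\section{Summary of Results}\label{sec2}
Let
\begin{equation}\label{pot}
V(x):=\me^{2x}+2m\me^{x}+2\me^{-x}-E .
\end{equation}
For $m=0$ and $E>3$, the zeros of $V$ modulo $2\pi\mi$ are $x_{1}<0<x_{2}$ and a point $x_{3}$ with
$\Im x_{3}=\pi$. Near such $(E,m)$, define the complete elliptic integrals
\begin{equation}\label{periods}
\cA(E,m):=\frac{1}{\pi}\int_{x_{1}}^{x_{2}}\sqrt{-V(x)}\,\md x,\qquad
\cB(E,m):=\int_{0}^{2\pi}\sqrt{-V(\mi y)}\,\md y,
\end{equation}
both positive for $m=0$, $E>3$. Let $E=\cE(t,m)$ be the solution of $\cA(E,m)=t$, and set
$\cF(t,m):=\cB(\cE(t,m),m)$.

\begin{proposition}\label{propper}
{\rm(i)} The function $\cE$ is holomorphic at $(0,0)$, and $\cE(0,0)=3$. Near this point, $x_{1}=x_{2}$ only for
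$t=0$, and $\cF=\cF_{0}+t-t\ln t$, where $\cF_{0}$ is holomorphic and
\[
\cF_{0}(t,m)=6\sqrt3+t\ln(72\sqrt3)+2m\ln(2+\sqrt3)+\OO(|t|^{2}+|m|^{2}).
\]
{\rm(ii)} For every $\delta>0$ there is $m_{0}>0$ such that $\cE$ and $\cF$ continue analytically to $t\neq0$,
$|\arg t|<5\pi/6-\delta$, $|m|<m_{0}$. There, the zeros of $V$ are simple, $\Re\partial_{t}\cF>0$, and, uniformly
as $t\to\infty$,
\[
\cF\sim2\pi\sqrt{\cE}\sim\frac{2\pi^{2}t}{3\ln t},\qquad\partial_{t}\cF\sim\frac{2\pi^{2}}{3\ln t}.
\]
{\rm(iii)} If $-5\pi/6<\arg t<\pi/2$, then $\cF(t,0)/(2\pi\mi t)\notin(-\infty,1]$.
\end{proposition}

\begin{proof}
The proof is given in Appendix~\ref{app}.
\end{proof}

For $k=\pm1$, set
\begin{equation}\label{hm}
h:=\frac{z}{6\sqrt3}=\frac12\me^{\mi\pi k/6}(\varepsilon b)^{1/3}\tau^{2/3},\qquad
m:=-\frac{\mi ka}{2h},\qquad\fs:=\mi s_{0}^{0}+\me^{\pi a},
\end{equation}
so that $c_{0,k}\tau^{1/3}=-2\varepsilon h^{2}/\tau$. For $n=0,1,2,\dotsc$ and $\nu=n+1/2$, define
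\begin{equation}\label{thetao}
\Theta_{n}^{\circ}:=h\cF\Bigl(\frac{\nu}{h},m\Bigr)+\ln\frac{\sqrt{2\pi}\,\nu^{\nu}\me^{-\nu}}{n!},\qquad
N_{n}:=\Bigl|h\cF\Bigl(\frac{\nu}{h},m\Bigr)\Bigr| .
\end{equation}
Finally, let $y(m)$ be the root of $y^{3}-my=1$ with $y(0)=1$.

\begin{theorem}\label{main}
For every $\delta>0$ there is $R>0$ with the following property. Let $k=\pm1$, $a\in\mathbb{C}$, and
\[
\mathfrak{D}:=\{\tau;\ |\arg\tau|<\pi-\delta,\ |h|>R(1+|a|)\}.
\]
Then, for every $s_{0}^{0}\in\mathbb{C}$, the set $\mathscr{M}_{k}$ contains exactly one solution $u$ with this
Stokes multiplier, and, in $\mathfrak{D}$,
\begin{equation}\label{exact}
u(\tau)=u_{\ast}(\tau)+\frac{\varepsilon}{4\tau}\,\D^{2}\ln\prod_{n=0}^{\infty}
\bigl(1-\fs\,\me^{-\Theta_{n}(\tau)}\bigr).
\end{equation}
The functions $u_{\ast}$ and $\Theta_{n}$ are holomorphic in $\mathfrak{D}$ and independent of $s_{0}^{0}$, and the
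product converges locally uniformly in $\mathfrak{D}\times\mathbb{C}$. In particular, $\tau\in\mathfrak{D}$ is a
pole of $u$ if and only if $\me^{\Theta_{n}(\tau)}=\fs$ for some $n$. Moreover, with constants depending only on
$\delta$,
\begin{gather}
\Theta_{n}=\Theta_{n}^{\circ}+\OO(N_{n}^{-1})=\Theta_{n}^{\circ}+\OO(h^{-1}),\qquad n=0,1,2,\dotsc,\label{thetaas}\\
u_{\ast}(\tau)=c_{0,k}\tau^{1/3}\bigl(y(m)+\OO(h^{-2})\bigr).\label{ustar}
\end{gather}
The solution $u_{\ast}$, for which $s_{0}^{0}=\mi\me^{\pi a}$, is the Borel sum along the ray $\tau>0$ of the power
series in \eqref{var}.
\end{theorem}

Away from the poles, the exact functions may be replaced by the explicit ones.

\begin{theorem}\label{unif}
Let $\eta>0$, let $R$ be sufficiently large in terms of $\delta$ and $\eta$, and set $\Lambda:=|h|+\ln(1+|\fs|)$.
If $\tau\in\mathfrak{D}$ and $|1-\fs\me^{-\Theta_{n}^{\circ}}|\geqslant\eta$ for all $n$, then
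\begin{equation}\label{unifas}
u(\tau)=c_{0,k}\tau^{1/3}y(m)+\frac{\varepsilon}{4\tau}\sum_{n=0}^{\infty}
\D^{2}\ln\bigl(1-\fs\me^{-\Theta_{n}^{\circ}}\bigr)
+\OO\Bigl(\frac{\Lambda}{\tau}\ln\frac{\me\Lambda}{|h|}\Bigr),
\end{equation}
with a constant depending only on $\delta$ and $\eta$. In particular, the error is $\OO(\tau^{-1/3})$ whenever
$\ln(1+|\fs|)=\OO(\tau^{2/3})$.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} For $\tau\in\mathfrak{D}$, the complete trans-series is
\[
u=u_{\ast}-\frac{\varepsilon}{4\tau}\sum_{j=1}^{\infty}\frac{\fs^{j}}{j}\,\D^{2}\sum_{n=0}^{\infty}\me^{-j\Theta_{n}},
\]
and its radius of convergence in $\fs$ is exactly $|\me^{\Theta_{0}(\tau)}|$.

{\rm(ii)} For fixed $a$ and $n$, as $\tau\to\infty$ in $\mathfrak{D}$,
\begin{equation}\label{fixedn}
\me^{\Theta_{n}}=\frac{\sqrt{2\pi}}{n!}\,(12z)^{n+1/2}(2+\sqrt3)^{-\mi ka}\me^{z}\bigl(1+\OO(z^{-1})\bigr).
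\end{equation}

{\rm(iii)} Let $\xi:=\fs(2+\sqrt3)^{\mi ka}(24\pi z)^{-1/2}\me^{-z}$. For fixed $a$ and $\eta>0$, as
$\tau\to\infty$ in $\mathfrak{D}$, uniformly for $|\xi|\leqslant1/\eta$ and $|1-\xi|\geqslant\eta$,
\begin{equation}\label{onesol}
u=u_{\ast}+c_{0,k}\tau^{1/3}\frac{6\xi}{(1-\xi)^{2}}\bigl(1+\OO(\tau^{-2/3})\bigr).
\end{equation}
\end{corollary}

\begin{remark}\label{remsum}
For fixed $s_{0}^{0}$ and $\tau\to+\infty$, the quantity $6c_{0,k}\tau^{1/3}\xi$ is the exponential term of
\eqref{var} with $s_{0}^{0}-\mi\me^{\pi a}$ in place of $s_{0}^{0}-\mi\me^{-\pi a}$. Subtracting two instances of
\eqref{onesol}, one recovers \eqref{var}, with the error improved to $\OO(\tau^{-2/3})$, provided that the power
series is read as the solution with $s_{0}^{0}=\mi\me^{-\pi a}$. By Remark~\ref{remmirror}, that solution is the
Borel sum taken on the far side of the Stokes ray $\arg\tau=-k\pi/4$. If the series is summed along $\tau>0$
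itself, then $\me^{-\pi a}$ in \eqref{var} must be changed to $\me^{\pi a}$.

The sign can be checked directly. For $k=+1$, to first order in $a$, the Borel sums of $u/(c_{0,k}\tau^{1/3})$ are
$1-\mi\sqrt3\,a\int_{0}^{\infty}\me^{-zp}(1-p^{2})^{-1/2}\md p$. The sum for $\arg z<0$ exceeds the one for
$\arg z>0$ by $2\sqrt3\,aK_{0}(z)$, which agrees with \eqref{onesol} for $\fs=2\sinh\pi a$.\hfill$\blacksquare$
\end{remark}

\begin{remark}\label{remmirror}
The same proof gives Theorems \ref{main} and \ref{unif} in the sector $|\arg\tau+k\pi/2|<\pi-\delta$, with $\fs$
replaced by $\mi s_{0}^{0}+\me^{-\pi a}$ and with the Borel sum taken along $\arg\tau=-k\pi/2$ (see the beginning of
Section~\ref{sec4}). The functions $f_{\pm}$, $\mathcal{H}$ and $\sigma$ of \cite{V} are rational in $\tau$, $u$ and
$u'$, so \eqref{exact} yields exact formulae for them as well.\hfill$\blacksquare$
\end{remark}

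\begin{remark}\label{remsharp}
Neither restriction in the definition of $\mathfrak{D}$ can be dropped. If $\mi a\notin\mathbb{Z}$, then $u_{\ast}$
has a non-zero parameter in the description of Remark~\ref{remmirror}, and hence has poles with
$\arg\tau\to-k\pi$; thus $\pi$ cannot be replaced by a larger number. The function $y(m)$ has a branch point on the
circle $|m|^{3}=27/4$, so \eqref{ustar} requires $a=\OO(h)$. The best value of $R$ is not determined here, and no
uniform asymptotics are claimed outside the two sectors above.\hfill$\blacksquare$
\end{remark}

\section{Asymptotic Solution of the Direct Problem at a Pole}\label{sec3}
The calculation has three steps: (i) the reduction of \eqref{lax} to a scalar equation (Subsection~\ref{sec3a});
(ii) the WKB analysis of that equation (Subsection~\ref{sec3b}); and (iii) the treatment of the double-turning
point and the calculation of the eigenvalues (Subsection~\ref{sec3c}).

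\subsection{Reduction to a Scalar Equation}\label{sec3a}
Consider
\begin{equation}\label{heun}
f''(x)=h^{2}V(x)f(x).
\end{equation}
For $n,j\in\mathbb{Z}$, it has recessive solutions, entire in $x$ and $E$, defined by
\begin{align*}
\sL_{n}(x)&=\sL_{0}(x-2\pi\mi n),&
\sL_{0}(x)&\sim(2\sqrt2\,h\me^{-x/2})^{-1/2}\exp(-2\sqrt2\,h\me^{-x/2}),&&\Re x\to-\infty,\\
&&\sR_{j}(x+\mi\pi j)&\sim(2h\me^{x})^{-1/2}\exp\bigl(-h\me^{x}-(-1)^{j}hmx\bigr),&&\Re x\to+\infty,
\end{align*}
for $|\arg(h\me^{-x/2})|<3\pi/2$ and $|\arg(h\me^{x})|<3\pi/2$, respectively. Write $[f,g]:=fg'-f'g$ and
$W_{j}:=[\sR_{j},\sL_{0}]$. Since $\sR_{j+2}(x)=\sR_{j}(x-2\pi\mi)$, one has $[\sR_{j},\sL_{n}]=W_{j-2n}$. The
asymptotics give $[\sL_{-1},\sL_{0}]=\mi$ and $[\sR_{j},\sR_{j+1}]=\mi\exp(-(-1)^{j}\mi\pi hm)$, so the Pl\"ucker
identity yields
\begin{equation}\label{pluck}
W_{0}W_{3}=W_{1}W_{2}+\me^{-\mi\pi hm},\qquad W_{-1}W_{2}=W_{0}W_{1}+\me^{\mi\pi hm}.
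\end{equation}
Let $\kappa(E)$ be the trace of the operator $f(x)\mapsto f(x+2\pi\mi)$ on the solutions of \eqref{heun}; then
$W_{-1}+W_{3}=\kappa W_{1}$. A zero $E$ of $W_{0}$ is called an \emph{eigenvalue}. By \eqref{pluck},
\begin{equation}\label{kappa}
\kappa(E)+\me^{2\pi\mi hm}=W_{3}/W_{1}\qquad\text{at every eigenvalue}.
\end{equation}

In terms of $v:=4\varepsilon\tau u$, equation \eqref{dp3} reads
\begin{equation}\label{veq}
\D^{2}\ln v=-2v+8a\varepsilon b\tau^{2}v^{-1}+16b^{2}\tau^{4}v^{-2}.
\end{equation}
Hence, at a pole $\tau_{0}$, with $\ell:=\ln(\tau/\tau_{0})$ and with $h$ given by \eqref{hm} at $\tau_{0}$,
\begin{equation}\label{laurent}
v=-\ell^{-2}-\tfrac43h^{2}E+\OO(\ell).
\end{equation}
Here $E$ is the free coefficient of the Laurent series: each $E\in\mathbb{C}$ occurs for exactly one solution.

\begin{proposition}\label{propred}
Let $u$ be the solution \eqref{laurent}, and let $h$ and $m$ in \eqref{heun} be given by \eqref{hm} at $\tau_{0}$.
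Then $\mi s_{0}^{0}=\kappa(E)$, and $u\in\mathscr{M}_{k}$ if and only if $E$ is an eigenvalue.
\end{proposition}

\begin{proof}
The map $T\colon\Psi(\mu)\mapsto-\mi\sigma_{3}\Psi(\me^{\mi\pi}\mu)$ preserves the solutions of \eqref{lax}.
Comparison of asymptotics gives $\sigma_{3}\mathbb{X}_{1}^{0}(\me^{\mi\pi}\mu)=\mathbb{X}_{0}^{0}(\mu)\sigma_{1}$,
whence $\tr T=\mi s_{0}^{0}$.

Put $\tau\mu^{2}=\me^{\mi\pi k/2}h\me^{x}$, so that
$\sqrt{\varepsilon b\tau}/\mu=2\sqrt2\,\me^{-\mi\pi k/2}h\me^{-x/2}$. Let $\Psi_{R}$ and $\Psi_{L}$ be vector
solutions that are recessive along $\arg(h\me^{x})=0$ at $\mu=\infty$ and along $\arg(h\me^{-x/2})=0$ at $\mu=0$,
respectively. For $k=+1$, they are the second column of $\mathbb{Y}_{0}^{\infty}$ and the first column of
$\mathbb{X}_{0}^{0}$; for $k=-1$, they are the other two columns. Thus $u\in\mathscr{M}_{k}$ if and only if the ratio
\begin{equation}\label{ratio}
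\det(\Psi_{R},\Psi_{L})\big/\det(\Psi_{R},T\Psi_{L})\in\mathbb{C}\cup\{\infty\}
\end{equation}
vanishes. This ratio depends neither on $\tau$ nor on the normalisations of $\Psi_{R}$ and $\Psi_{L}$.

It remains to let $\tau\to\tau_{0}$. For a vector solution $(\Psi_{1},\Psi_{2})^{\mathrm{T}}$, the functions
$\Psi_{1}$ and $\chi:=\mu\Psi_{2}$ satisfy (primes now denote $\partial_{\mu}$)
\begin{align*}
\Psi_{1}''&=\mathcal{Q}\Psi_{1}+\frac{2\gamma_{0}}{\mu(\mu^{2}-\gamma_{0})}(\Psi_{1}'-\mathscr{U}_{11}\Psi_{1}),\\
\chi''&=(\mathcal{Q}+8\mi\tau)\chi-\frac{2\gamma_{1}\mu}{1-\gamma_{1}\mu^{2}}
\bigl(\chi'+(\mathscr{U}_{11}-\mu^{-1})\chi\bigr),
\end{align*}
where
\[
\mathcal{Q}=-4\tau^{2}\mu^{2}-4a\tau+\frac{\gamma_{2}}{\mu^{2}}-\frac{\varepsilon b\tau}{\mu^{4}},\qquad
\gamma_{2}=\varrho^{2}+\varrho+v+\varepsilon b\tau\gamma_{1}.
\]
By \eqref{laurent}, $\varrho=-\ell^{-1}-\frac12+\frac43h^{2}E\ell+\OO(\ell^{2})$. Therefore
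$\gamma_{0}=\OO(\ell^{2})$, $\gamma_{1}=\OO(\ell)$, $\gamma_{1}\varrho\to-4\mi\tau_{0}$, and
$\gamma_{2}\to-4h^{2}E-\frac14$.

Consequently, the coefficients of the first equation for $|\mu|>1/2$, and of the second for $|\mu|<2$, are
holomorphic in $\tau$ at $\tau_{0}$. The orders of their poles at $\mu=\infty$ and $\mu=0$, respectively, do not
increase, and the leading coefficients of $\mathcal{Q}$ do not vanish. Suitably normalised recessive solutions are
therefore continuous at $\tau_{0}$. Both equations tend to $\Psi_{1}''=\mathcal{Q}\Psi_{1}$, which is \eqref{heun}
for $f=\mu^{-1/2}\Psi_{1}$. The two equations are linked by
\[
4\mi\varepsilon\tau\me^{\mi\varphi}\varrho^{-1}\chi
=\frac{\Psi_{1}+\varrho^{-1}(\mu\Psi_{1}'+2\mi\tau\mu^{2}\Psi_{1})}{1-\gamma_{0}\mu^{-2}},
\]
so that, up to a scalar factor, the map $\Psi_{1}\mapsto\chi$ tends to the identity for $1/2<|\mu|<2$. Hence the
lines spanned by $\Psi_{R}$ and $\Psi_{L}$ tend to those spanned by $\sR_{0}$ and $\sL_{0}$, and $T$ tends to the
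shift by $2\pi\mi$. It follows that $\tr T=\kappa(E)$ and that \eqref{ratio} equals $W_{0}/W_{2}$; by
\eqref{pluck}, $W_{0}$ and $W_{2}$ have no common zero.
\end{proof}

\subsection{WKB Analysis}\label{sec3b}
Let $\mathcal{Z}$ be the open set of triples $Z=(p_{0},q_{1},P)\in\mathbb{C}^{3}$ such that $0<\Im q_{1}<\Im P$
and such that, for the \emph{marked points}
\[
p_{n}=p_{0}+nP,\qquad q_{0}=0,\qquad q_{j+2}=q_{j}+P,
\]
the rays $p_{n}+(-\infty,0]$ and $q_{j}+[0,\infty)$ are pairwise disjoint. Cut the $w$-plane along these rays, and
glue a half-plane into each cut, attaching the two halves of its boundary to the two banks. On the resulting
Riemann surface $\Sigma_{Z}$, the quadratic differential $\md w^{2}$ is holomorphic, with simple zeros at the marked
points. A horizontal line in the $w$-plane is \emph{of type $(n,j)$} if it passes between $p_{n}$ and $p_{n+1}$,
and between $q_{j-1}$ and $q_{j}$.

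A triple $(\ln h_{0},m,E)$, together with branches of $\cA$ and $\cB$, is called \emph{admissible} if
\begin{equation}\label{Z}
Z:=h_{0}\bigl(\mi\pi\cA,\ \tfrac12\cB-\mi\pi m,\ \cB\bigr)\in\mathcal{Z}
\end{equation}
and there is a conformal bijection of the $x$-plane onto $\Sigma_{Z}$ with three properties:
$\md w^{2}=h_{0}^{2}V\md x^{2}$; the shift by $2\pi\mi$ corresponds to the shift by $P$; and lines of type $(n,j)$
run from $x=-\infty+2\mi(\arg h_{0}+\pi n)$ to $x=+\infty+\mi(\pi j-\arg h_{0})$.

\begin{lemma}\label{lemglue}
The triples $(\mi\pi/2,0,E)$, $E>3$, are admissible. If a path starts at such a triple, the zeros of $V$ remain
simple along it, and the continuation of \eqref{Z} remains in $\mathcal{Z}$, then all its points are admissible.
\end{lemma}

\begin{proof}
Let $m=0$ and $E>3$, and take the branch of $\sqrt V$ in $0<\Im x<\pi$ that is positive for $x<x_{1}$. By the
Schwarz--Christoffel formula in the variable $\me^{x}$, the function $w=\mi\int_{x_{2}}^{x}\sqrt V\,\md x$ maps this
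strip conformally onto the strip $0<\Im w<\cB/2$ with three quadrants attached. They are attached along the rays
going left from $w(x_{1})=-\pi\cA$, right from $w(x_{2})=0$, and right from $w(x_{3})$. Repeated reflection doubles
the quadrants into half-planes and produces $\Sigma_{Z}$. Since $\sqrt V=-\me^{x}-m+o(1)$ as $\Re x\to+\infty$, one
finds $\int_{x_{2}}^{x_{3}}\sqrt V\,\md x=\cB/2-\mi\pi m$ for small real $m$, and hence identically. This proves the
first assertion, and shows that \eqref{Z} is a triple of periods of $h_{0}\sqrt V\,\md x$.

For any $Z\in\mathcal{Z}$, the quotient of $\Sigma_{Z}$ by the shift is a cylinder whose left and right ends consist
of half-strips and of one and two half-planes, respectively. Such ends are punctured discs in which $\md w^{2}$ has
poles of orders three and four (see \cite{BS}, Sections 3 and 4.5). Thus $\Sigma_{Z}$ is an $x$-plane on which
$\md w^{2}/\md x^{2}$ is a linear combination of $\me^{2x},\me^{x},1,\me^{-x}$ with non-zero extreme coefficients.
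There is exactly one translation of $x$, and one triple $\mathsf{p}(Z)=(\ln h_{0},m,E)$, for which the three
properties listed above hold.

The map $\mathsf{p}$ is continuous. Indeed, the cuts are a positive distance apart, so for $Z'$ near $Z$ there is an
equivariant diffeomorphism of the $w$-plane, with derivative close to the identity, that translates each cut onto
the corresponding one. It extends isometrically over the half-planes. After normalisation, these quasiconformal
maps tend to the identity as $Z'\to Z$; hence the zeros of $\md w^{2}$ move continuously, and so does the
multiplicative constant, which is fixed by $P$. As $Z$ is recovered locally from $\mathsf{p}(Z)$ as a triple of
periods, invariance of domain shows that $\mathsf{p}$ is a local homeomorphism, whose local inverses are branches of
the period map. The set of points of the path at which the continuation of \eqref{Z} is such a local inverse is
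therefore open and closed.
\end{proof}

\begin{lemma}\label{lemwkb}
Let $(\mi\vartheta,m,E)$, $\vartheta\in\mathbb{R}$, be admissible, and let $|\arg h-\vartheta|<\pi/2$. There are
numbers $I_{j}$ with
\begin{equation}\label{Irel}
I_{j+2}=I_{j}+\cB,\qquad I_{1}+I_{2}=-2\pi\mi\cA-\mi\pi m,
\end{equation}
such that, if a line of type $(n,j)$ lies at distance at least $d$ from all marked points, then
\begin{equation}\label{wkb}
\bigl|W_{j-2n}\me^{-hI_{j-2n}}-1\bigr|\leqslant\exp\Bigl(\frac{36|P|}{|h|\,d\,\Im P}\Bigr)-1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h_{0}=\me^{\mi\vartheta}$. Far to the left between the cuts at $p_{n}$ and $p_{n+1}$, and far to the right
between the cuts at $q_{j-1}$ and $q_{j}$, one has, respectively,
\[
\frac{w}{h_{0}}=-2\sqrt2\,\me^{-(x-2\pi\mi n)/2}+\lambda_{n}+o(1),\qquad
\frac{w}{h_{0}}=\me^{x-\mi\pi j}+(-1)^{j}m(x-\mi\pi j)+\rho_{j}+o(1),
\]
with constants satisfying $\lambda_{n+1}=\lambda_{n}+\cB$ and $\rho_{j+2}=\rho_{j}+\cB$. Continuation through the
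half-plane glued at a marked point $w_{\ast}$ turns $w$ into $2w_{\ast}-w$. For $w_{\ast}=p_{0}$ and $w_{\ast}=q_{1}$,
this gives $\lambda_{-1}+\lambda_{0}=2\pi\mi\cA$ and $\rho_{1}+\rho_{2}=\cB-\mi\pi m$. Thus
$I_{j}:=\rho_{j}-\lambda_{0}$ satisfies \eqref{Irel}, and $\rho_{j}-\lambda_{n}=I_{j-2n}$.

Put $\varkappa=h/h_{0}$, so that $\Re\varkappa>0$. The function $g=(\md w/\md x)^{1/2}f$ solves
$g_{ww}=(\varkappa^{2}+S)g$, where $S=-\frac12\{x,w\}$ and the braces denote the Schwarzian derivative. For $w$ on
the line, let $d(w)$ be its Euclidean distance from the marked points. The disc of radius $d(w)$ about $w$ embeds in
$\Sigma_{Z}$: the first cut that meets it above the line crosses it completely, the cap beyond that cut is placed in
the half-plane glued there, and likewise below the line. So $x(w)$ is univalent in this disc. The Kraus--Nehari
inequality \cite{N} states that the Schwarzian derivative of a function univalent in a disc of radius $r$ has
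modulus at most $6/r^{2}$ at the centre. Hence $|S(w)|\leqslant3/d(w)^{2}$.

The marked points lie on three lines parallel to $P$. If one of these meets the horizontal line at $w_{\ast}$, its
marked points are at distance at least $\max(d,|w-w_{\ast}|\Im P/|P|)$ from $w$. Consequently,
$\int|S|\,|\md w|\leqslant36|P|/(d\Im P)$. The solution recessive at the left end is $g=\me^{\varkappa w}g_{0}(w)$,
where
\[
g_{0}(w)=1+\int_{-\infty}^{w}\frac{1-\me^{-2\varkappa(w-w')}}{2\varkappa}S(w')g_{0}(w')\,\md w' .
\]
Iteration, as in \cite{O}, Chapter 6, gives $|g_{0}-1|\leqslant\exp(|h|^{-1}\int|S|\,|\md w|)-1$; moreover,
$g_{0}'\to0$ at the right end.

The image of the line in the $x$-plane is a simple curve from $\Re x=-\infty$ to $\Re x=+\infty$ whose tangent is
horizontal at both ends, so its total turning is zero. The branch of $(\md w/\md x)^{1/2}$ that is asymptotically
positive at one end is therefore so at the other. With this branch,
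$\sL_{n}\sim(2\varkappa\,\md w/\md x)^{-1/2}\me^{\varkappa w-h\lambda_{n}}$ at the left end, and
$\sR_{j}\sim(2\varkappa\,\md w/\md x)^{-1/2}\me^{-\varkappa w+h\rho_{j}}$ at the right end. Evaluating the
Wronskian at the right end, one gets $[\sR_{j},\sL_{n}]=\me^{h(\rho_{j}-\lambda_{n})}g_{0}(+\infty)$.
\end{proof}

For the rest of this section, $\delta>0$ is small, and $h$ and $m$ are independent parameters with
\begin{equation}\label{range}
-\pi/2+\delta<\theta:=\arg h<5\pi/6-\delta,\qquad|h|>R,\qquad|m|<m_{0}.
\end{equation}
The constants $\epsilon$, $\epsilon_{1}$, $m_{0}$ and $1/R$ are taken sufficiently small, in this order, depending
only on $\delta$; so is $c>0$. The energy is parametrised as $E=\cE(t,m)$, with $t$ in one of the sets
\[
\Omega_{0}:=\{|t|<4\epsilon\},\qquad
\Omega_{1}:=\bigcup_{r\geqslant\epsilon}\bigl\{|t-r\me^{-\mi\theta}|<\epsilon_{1}\sqrt r\bigr\}.
\]
The sign $\simeq$ means equality up to a factor $1+\OO(|h\cF|^{-1})$. By Proposition~\ref{propper},
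$|\cF|\geqslant c$ on both sets.

\begin{lemma}\label{lemdom}
In $\Omega_{0}\cup\Omega_{1}$, one has $W_{1}W_{2}\simeq\me^{-\mi\pi hm-2\pi\mi ht}$. In $\Omega_{1}$, one also has
$W_{3}/W_{1}\simeq\me^{h\cF}$. For $|t|=2\epsilon$, the value of $\arg t$ can be chosen so that, with
$\cF=\cF_{0}+t-t\ln t$, one of the following holds:
\begin{enumerate}
\item[\rm(a)] $|\arg(ht)|\leqslant\pi-\delta/3$ and $W_{3}/W_{1}\simeq\me^{h\cF}$;
\item[\rm(b)] $|\arg(ht)-\pi|\leqslant\pi-\delta/3$ and $W_{2}/W_{0}\simeq\me^{h\cF}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, let $m=0$, $t=r\me^{-\mi\theta}$ and $h_{0}=\me^{\mi\vartheta}$. Then
$p_{0}=\mi\pi r\me^{\mi(\vartheta-\theta)}$, $P=2q_{1}$, and $(q_{1}-p_{0})/p_{0}=\cF/(2\pi\mi t)-1$. By
Proposition~\ref{propper}(iii), the $\vartheta$ with $|\vartheta-\theta|<\pi/2$ and
\begin{equation}\label{order}
0<\Im p_{0}<\Im q_{1}<\Im P
\end{equation}
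form a non-empty interval that varies continuously with $t$. For $t>0$, its right end-point is $\pi/2$. By
Lemma~\ref{lemglue}, all these triples are admissible.

One can choose $\vartheta$ so that the three gaps in \eqref{order} exceed $c|\cF|$. For bounded $r\geqslant\epsilon$,
this follows by compactness. For large $r$, one has $\me^{\mi\theta}\cF\sim|\cF|=o(r)$, and the choice
$\vartheta=\theta+\pi/2-|\cF|/(4\pi r)$ gives $\Im p_{0}\sim|\cF|/4$ and $\Im q_{1}\sim|\cF|/2$. Since
$\sqrt r=o(|\cF|)$ as $r\to\infty$, the gaps, and with them admissibility, persist for
$|t-r\me^{-\mi\theta}|<\epsilon_{1}\sqrt r$ and $|m|<m_{0}$. The mid-lines of the gaps have the types $(-1,1)$,
$(0,1)$ and $(0,2)$. Lemma~\ref{lemwkb} now gives $W_{j}\simeq\me^{hI_{j}}$ for $j=1,2,3$, and \eqref{Irel} proves
the assertions about $\Omega_{1}$.

Next, let $0<|t|<4\epsilon$, $\delta/3\leqslant\vartheta\leqslant\pi-\delta/3$, and
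$-\pi/2<\vartheta+\arg t<3\pi/2$. Then $P$ is close to $6\sqrt3\,\me^{\mi\vartheta}$, $q_{1}$ is close to $P/2$, and
$p_{0}$ is small and not in $[0,\infty)$. This connected family contains the starting triples of
Lemma~\ref{lemglue} with $E$ near $3$, so it is admissible. Given $t$, choose $\vartheta$ in this range with
$|\vartheta-\theta|\leqslant\pi/2-\delta/3$ and $|\cos(\vartheta+\arg t)|\geqslant\sin(\delta/6)$.

The lines at heights $\frac14\Im P$ and $\frac34\Im P$ have the types $(0,1)$ and $(0,2)$. They give the formula for
$W_{1}W_{2}$, which extends to $t=0$ by continuity. For $|t|=2\epsilon$, the line at height $\frac12\Im p_{0}$ is at
distance at least $c$ from the marked points. Its type is $(-1,1)$ if the cosine is positive, which gives (a), and
$(0,0)$ if it is negative, which gives (b).
\end{proof}

\subsection{The Double-Turning Point and the Eigenvalues}\label{sec3c}
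No parametrix is needed at the double-turning point $t=0$, because the estimates on the circle $|t|=2\epsilon$ can be
carried inside by the maximum principle.

\begin{theorem}\label{thmeig}
In the range \eqref{range}, there are distinct eigenvalues $E_{n}=\cE(t_{n},m)$, $n=0,1,2,\dotsc$, holomorphic in
$(h,m)$, such that $t_{n}=(n+1/2)/h+\OO(h^{-2})$ and
\begin{equation}\label{eigas}
\kappa(E_{n})+\me^{2\pi\mi hm}=\me^{\Theta_{n}^{\circ}}\bigl(1+\OO(N_{n}^{-1})\bigr).
\end{equation}
For $h>0$, there are no other eigenvalues.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemdom}, there is a holomorphic function $\hat\nu(t)=ht+\OO(|h\cF|^{-1})$ on
$\Omega_{0}\cup\Omega_{1}$ with $\me^{2\pi\mi\hat\nu}=\me^{-\mi\pi hm}/(W_{1}W_{2})$. The first identity in
\eqref{pluck} becomes
\begin{equation}\label{fact}
W_{0}W_{3}=W_{1}W_{2}\bigl(1+\me^{2\pi\mi\hat\nu}\bigr),\qquad W_{1}W_{2}\neq0 .
\end{equation}
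Let $n\in\mathbb{Z}$ and $\nu=n+1/2>-3\epsilon|h|$. By Rouch\'e's theorem in the disc $|t-\nu/h|<1/|h|$, the equation
$\hat\nu(t)=\nu$ has exactly one root $t_{n}$. It is simple, it is holomorphic in $(h,m)$, and
$ht_{n}=\nu+\OO(|h\cF|^{-1})$. Exactly one of $W_{0}$ and $W_{3}$ vanishes at $t_{n}$.

Suppose that $n<0$. The set of $(h,m)$ in \eqref{range} with $3\epsilon|h|>|\nu|$ is connected, so the same function
vanishes at $t_{n}$ throughout it. For $h>0$ and $m=0$, the eigenvalues are those of the self-adjoint operator
$-h^{-2}\partial_{x}^{2}+\me^{2x}+2\me^{-x}$ on $L^{2}(\mathbb{R})$. They exceed $3$, and so correspond to $t>0$,
whereas $\Re t_{n}<0$. Hence it is $W_{3}$ that vanishes at $t_{n}$ for $n<0$.

It follows that
\[
H(t):=\frac{W_{3}}{W_{1}}\,\frac{\Gamma(\hat\nu+1/2)}{\sqrt{2\pi}\,h^{\hat\nu}}\,\me^{-h\cF_{0}(t,m)}
\]
is holomorphic for $|t|\leqslant2\epsilon$. Let $|t|=2\epsilon$. In case (a) of Lemma~\ref{lemdom}, Stirling's
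formula gives
\[
H=\exp\bigl(ht-ht\ln t+\hat\nu\ln(\hat\nu/h)-\hat\nu\bigr)\bigl(1+\OO(h^{-1})\bigr)=1+\OO(h^{-1}).
\]
In case (b), \eqref{fact} and the reflection formula give
\[
\frac{W_{3}}{W_{1}}\Gamma(\hat\nu+1/2)=\frac{W_{2}}{W_{0}}\,\frac{2\pi\me^{\mi\pi\hat\nu}}{\Gamma(1/2-\hat\nu)},
\]
and Stirling's formula, with $-\hat\nu=\me^{-\mi\pi}\hat\nu$, leads to the same expression. By the maximum
principle, $H=1+\OO(h^{-1})$ in the whole disc. Thus, for $0<\nu\leqslant\frac32\epsilon|h|$, at $t=t_{n}$,
\[
\frac{W_{3}}{W_{1}}=\frac{\sqrt{2\pi}\,h^{\nu}}{n!}\,\me^{h\cF_{0}(\nu/h,m)}\bigl(1+\OO(h^{-1})\bigr)
=\me^{\Theta_{n}^{\circ}}\bigl(1+\OO(N_{n}^{-1})\bigr).
\]
For $\nu>\frac32\epsilon|h|$, the same result follows directly from Lemma~\ref{lemdom}, because $\partial_{t}\cF$ is
bounded in $\Omega_{1}$, the logarithm in \eqref{thetao} is $\OO(1/\nu)$, and $N_{n}=\OO(\nu)$. In both cases
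$W_{3}\neq0$, so $E_{n}$ is an eigenvalue, and \eqref{kappa} gives \eqref{eigas}. The $E_{n}$ are distinct if the
values $\kappa(E_{n})$ are. For $n'>n$, Proposition~\ref{propper} gives
\[
\Re(\Theta_{n'}^{\circ}-\Theta_{n}^{\circ})\geqslant\frac{c}{\ln(\me+n/|h|)},
\]
since $\Re\partial_{t}\cF\geqslant c\ln(\me+1/|t|)/\ln(\me+|t|)$, while the logarithm in \eqref{thetao} changes by
$\OO(\nu^{-2})$ between consecutive indices. For large $R$, this lower bound exceeds the errors $\OO(N_{n}^{-1})$ and
$\OO(N_{n'}^{-1})$ in \eqref{eigas}.

Finally, let $h>0$, and let $f$ be an eigenfunction of unit norm in $L^{2}(\mathbb{R})$. Multiplying \eqref{heun} by
$\bar f$ and integrating, one gets $|E-E'|\leqslant2|m|\sqrt{E'}$, where
\[
E':=\int\bigl(h^{-2}|f'|^{2}+(\me^{2x}+2\me^{-x})|f|^{2}\bigr)\md x\geqslant3 .
\]
Put $r=\cA(E',0)\geqslant0$. By \eqref{large}, $E=\cE(t,m)$ with $|t-r|=\OO(|m|\ln(\me+r))$. So either
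$|t|<2\epsilon$ or $t\in\Omega_{1}$, and \eqref{fact} shows that $t=t_{n}$ for some $n$, necessarily non-negative.
\end{proof}

\section{The Inverse Monodromy Problem: Exact Solution}\label{sec4}
Let $h$ and $m$ again be given by \eqref{hm}. One may assume that $\delta$ is small. Theorem~\ref{thmeig} is applied
with smaller values of $\delta$ and $R$ than those defining $\mathfrak{D}$, so that Cauchy's estimates are available
in discs of fixed radius in the variable $\ln\tau$.

Complex conjugation of \eqref{heun} shows that Theorem~\ref{thmeig} also holds for
$-5\pi/6+\delta<\arg h<\pi/2-\delta$, with $\me^{-2\pi\mi hm}$ in \eqref{eigas}. Use the original version for $k=+1$
and the conjugate version for $k=-1$; in both cases, the exponential equals $\me^{\pi a}$. (The opposite choice gives
$\me^{-\pi a}$, and leads to Remark~\ref{remmirror}.) Define holomorphic functions $\Theta_{n}$ on $\mathfrak{D}$ by
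\begin{equation}\label{deftheta}
\me^{\Theta_{n}}:=\kappa(E_{n})+\me^{\pi a},\qquad\Theta_{n}=\Theta_{n}^{\circ}+\OO(N_{n}^{-1}).
\end{equation}
Since $N_{n}\geqslant c|h|$, this is \eqref{thetaas}.

The following estimates will be used repeatedly. By Cauchy's inequalities, for $j=1,2,3$,
\begin{equation}\label{cauchy}
\D^{j}\Theta_{n}^{\circ}=\OO(N_{n}),\qquad\D^{j}(\Theta_{n}-\Theta_{n}^{\circ})=\OO(N_{n}^{-1}).
\end{equation}
Let $X_{n}:=\Re(h\cF(\nu/h,m))$, so that $\Re\Theta_{n}=X_{n}+\OO(1)$, and let $X^{+}:=\max(X,0)$. Since
$X_{n+1}-X_{n}=\int_{\nu}^{\nu+1}\Re\partial_{t}\cF(r/h,m)\,\md r$, Proposition~\ref{propper} yields
\begin{equation}\label{Xn}
\begin{gathered}
X_{0}=\OO(h),\qquad X_{1}-X_{0}=\ln|h|+\OO(1),\qquad X_{n+1}-X_{n}\geqslant\frac{c}{\ln(\me+n/|h|)},\\
N_{n}=\OO(|h|+X_{n}^{+})=\OO(|h|+n),\qquad\ln(\me+n/|h|)=\OO\bigl(\ln(\me+X_{n}^{+}/|h|)\bigr).
\end{gathered}
\end{equation}
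In particular, the product in \eqref{exact} converges locally uniformly. With $\xi_{n}:=\fs\me^{-\Theta_{n}}$,
\begin{equation}\label{term}
\D^{2}\ln(1-\xi_{n})=\frac{\xi_{n}\D^{2}\Theta_{n}}{1-\xi_{n}}-\frac{\xi_{n}(\D\Theta_{n})^{2}}{(1-\xi_{n})^{2}},
\end{equation}
and \eqref{cauchy} and \eqref{Xn} show that, for bounded $\xi_{0}$ and large $|h|$,
\begin{equation}\label{tail}
\sum_{n\geqslant1}\D^{2}\ln(1-\xi_{n})=\OO(h\xi_{0}).
\end{equation}
Formula \eqref{fixedn} follows at once from \eqref{deftheta} and Proposition~\ref{propper}(i), because
$72\sqrt3\,h=12z$.

\begin{lemma}\label{lemdet}
Let $u_{1}\in\mathscr{M}_{k}$ have the parameter $\fs_{1}$, and let $u_{1}(\tau_{1})\neq0,\infty$ at a point where
$h>0$. There is a family $\mathcal{K}(\tau)$ of trace-class operators, holomorphic near $\tau_{1}$, with the
following property. For every $u\in\mathscr{M}_{k}$, with parameter $\fs$, the function
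$\Delta(\tau,\fs):=\det(1-(\fs-\fs_{1})\mathcal{K}(\tau))$ does not vanish identically in $\tau$, and
\begin{equation}\label{detform}
\D^{2}\ln\Delta=4\varepsilon\tau(u-u_{1}).
\end{equation}
In particular, $u=u_{1}$ if $\fs=\fs_{1}$.
\end{lemma}

\begin{proof}
Use the form \eqref{fabry}, at a point $\tau$ near $\tau_{1}$ where $u\neq0,\infty$. For $j=0,1$, let $\psi_{j}$ be
the column of a canonical solution at infinity that is recessive along $\arg\zeta=(k+j)\pi$, and put
$\psi_{2}(\zeta):=\psi_{0}(\me^{-2\pi\mi}\zeta)$. Since $u\in\mathscr{M}_{k}$, the solution $\psi_{0}$ decays faster
than any power at both ends of the ray $\Gamma=\{\arg\zeta=k\pi\}$.

At the origin, $\psi_{0}$ and $\psi_{2}$ are recessive in adjacent sectors, so the determinant of
$\Xi:=(\psi_{0},\psi_{2})$ is a non-zero constant. Changing the constant of integration in $\varphi$ conjugates the
canonical solutions at infinity by a diagonal matrix, and multiplies $\det\Xi$ by an arbitrary non-zero number.
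Normalise $\det\Xi=1$. The determinants $\det(\psi_{0},\psi_{1})$ and $\det(\psi_{1},\psi_{2})$ are fixed by the
asymptotics at infinity. Hence the linear relation between $\psi_{0}$, $\psi_{1}$ and $\psi_{2}$ has coefficients
that depend only on $a$ and $k$. The monodromy in $\zeta$ is $-T$, so
\[
\Xi(\me^{2\pi\mi}\zeta)=\Xi(\zeta)\begin{pmatrix}-\mi s_{0}^{0}&1\\-1&0\end{pmatrix}.
\]

Let $\Xi_{1}$ be the same matrix for $u_{1}$, with first column $\psi=(\psi^{1},\psi^{2})^{\mathrm{T}}$, and set
$Y:=\Xi\,\Xi_{1}^{-1}$ for $k\pi<\arg\zeta<(k+2)\pi$. By the linear relation, $Y$ may equally be computed from the
pairs $(\psi_{0},\psi_{1})$ or $(\psi_{1},\psi_{2})$, whose asymptotic sectors together cover the cut plane. Thus
$Y=\mathrm{I}+Y^{(1)}\zeta^{-1}+\OO(\zeta^{-2})$ at infinity, and, by \eqref{ham},
$\mi\tau^{2}\tr(\sigma_{3}Y^{(1)})=\mathfrak{h}-\mathfrak{h}_{1}$. On $\Gamma$, oriented outwards,
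\[
Y_{+}=Y_{-}\bigl(\mathrm{I}-2\pi\mi\,\mathbf{f}\mathbf{g}^{\mathrm{T}}\bigr),\qquad
\mathbf{f}:=-\frac{\fs-\fs_{1}}{2\pi\mi}\,\psi,\qquad\mathbf{g}:=(\psi^{2},-\psi^{1})^{\mathrm{T}}.
\]
At the origin the exponential factors cancel, and $Y=\OO(\zeta^{-1/2})$. Therefore $Y-\mathrm{I}$ is the Cauchy
integral of its rapidly decaying jump, and $Y$ is bounded.

Define $\mathcal{K}$ by letting $K:=(\fs-\fs_{1})\mathcal{K}$ have the kernel
$\mathbf{f}^{\mathrm{T}}(\zeta)\mathbf{g}(\zeta')/(\zeta-\zeta')$ on $\Gamma$. After the unitary change of variable
$\zeta\mapsto\ln|\zeta|$, this kernel is a Schwartz function on $\mathbb{R}^{2}$, so $\mathcal{K}$ is of trace class.
By the theory of integrable operators (\cite{IIKS}; \cite{DIZ}, Section 2), the solvability of the Riemann--Hilbert
problem for $Y$ implies that $1-K$ is invertible, and that
$Y^{(1)}=\int_{\Gamma}((1-K)^{-1}\mathbf{f})\mathbf{g}^{\mathrm{T}}\md\zeta$. By \eqref{tpart}, $\D K$ has the kernel
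$-2\mi\tau^{2}\mathbf{f}^{\mathrm{T}}(\zeta)\sigma_{3}\mathbf{g}(\zeta')$. Hence
\[
\D\ln\Delta=-\tr\bigl((1-K)^{-1}\D K\bigr)=2\mi\tau^{2}\tr(\sigma_{3}Y^{(1)})=2(\mathfrak{h}-\mathfrak{h}_{1}),
\]
and \eqref{ham} gives \eqref{detform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{(i) Existence for $\fs\neq0$.} The ray $\arg z=k\pi/2$ lies inside the sector of $\mathfrak{D}$. By
\eqref{fixedn} and Rouch\'e's theorem, the equation $\Theta_{0}(\tau)=\ln\fs+2\pi\mi kj$ has a root
$\tau_{0}\in\mathfrak{D}$ for every large integer $j$. By Proposition~\ref{propred}, the solution \eqref{laurent} with
$E=E_{0}$ belongs to $\mathscr{M}_{k}$ and has the parameter $\fs$. Uniqueness is part of Lemma~\ref{lemdet}.

\textbf{(ii) The product.} Apply Lemma~\ref{lemdet} with $\fs_{1}=1$ and $\tau_{1}\in\mathfrak{D}$. For $\fs\neq0$,
\eqref{laurent} and \eqref{detform} show that the zeros of $\Delta(\cdot,\fs)$ are exactly the poles of $u$, and that
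they are simple. Let $\tau$ lie on a short segment through $\tau_{1}$ on which $h>0$. By Proposition~\ref{propred}
and Theorem~\ref{thmeig}, the non-zero roots of $\Delta(\tau,\cdot)$ are exactly the distinct numbers
$\me^{\Theta_{n}(\tau)}$. Differentiating $\Delta(\tau,\me^{\Theta_{n}(\tau)})=0$, and using
$\partial_{\tau}\Delta\neq0$, one sees that these roots are simple. The determinant of a trace-class operator is the
product over its eigenvalues (\cite{Si}, Chapter 3). Hence
\[
\Delta(\tau,\fs)=\fs^{p}\prod_{n\geqslant0}\frac{1-\fs\me^{-\Theta_{n}}}{1-\me^{-\Theta_{n}}},
\]
where the integer $p$ is continuous in $\tau$, and so constant. By \eqref{detform}, the function $u_{\ast}$ defined by
\eqref{exact} is independent of $\fs\neq0$ on the segment, and therefore, by analytic continuation, in $\mathfrak{D}$.

At any $\tau\in\mathfrak{D}$, the entire function $W_{0}(E)$ is not identically zero, by \eqref{fact}. So only
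countably many $\fs$ produce a pole of $u$, or a zero of the product, at $\tau$. Choosing any other $\fs\neq0$, one
sees that $u_{\ast}$ is holomorphic at $\tau$. Being the locally uniform limit of $u$ as $\fs\to0$, it solves
\eqref{dp3}; it cannot vanish identically, since $b\neq0$. The ratio \eqref{ratio} and $\tr T$ depend continuously on
the coefficients of \eqref{lax}, so $u_{\ast}\in\mathscr{M}_{k}$, with $\fs=0$.

\textbf{(iii) Asymptotics of $u_{\ast}$.} Given $\tau_{0}$, take $\fs=\me^{\Theta_{0}(\tau_{0})}$ and compare the
constant terms of the Laurent series in \eqref{exact} and \eqref{laurent}. By Proposition~\ref{propper}(i) and
\eqref{cauchy}, $E_{0}=3+\OO(1/R)$ and $\D\Theta_{0}=4\sqrt3\,h(1+\OO(1/R))$. From
$\ln(1-\me^{-x})=\ln x-x/2+x^{2}/24+\dotsb$, the constant term of $\D^{2}\ln(1-\xi_{0})$ is
$(\D\Theta_{0})^{2}/12+\OO(h)$. Together with \eqref{tail}, this gives
\[
4\varepsilon\tau u_{\ast}=-\tfrac43h^{2}E_{0}-\tfrac1{12}(\D\Theta_{0})^{2}+\OO(h)=-8h^{2}\bigl(1+\OO(1/R)\bigr).
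\]
So $\tilde y:=u_{\ast}/(c_{0,k}\tau^{1/3})$ is close to $1$. By \eqref{veq},
\[
\D^{2}\ln\tilde y=16h^{2}\bigl(\tilde y-m\tilde y^{-1}-\tilde y^{-2}\bigr).
\]
The left-hand side is bounded, by Cauchy's estimate. Hence $\tilde y^{3}-m\tilde y-1=\OO(h^{-2})$, which is
\eqref{ustar}.

\textbf{(iv) The Borel sum.} By \cite{X}, Theorems 2.2 and 2.4 and Subsection 3.2, a solution with $\tilde y\to1$
along a ray in $0<k\arg z<\pi/2$ is there a Borel-summed trans-series with some constant. If this constant is not
zero, the solution has singularities with $z\to\infty$ and $\arg z\to k\pi/2$. Since $u_{\ast}$ has none, it is the
Borel sum of the power series in these directions, which include the ray $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unif}]
One may assume that $\fs\neq0$. By \eqref{deftheta} and \eqref{cauchy}, replacing $\Theta_{n}$ by $\Theta_{n}^{\circ}$
changes \eqref{term} by
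\[
\OO\bigl(N_{n}\min(|\xi_{n}|,|\xi_{n}|^{-1})\bigr)+\OO\bigl(N_{n}^{-1}\min(|\xi_{n}|,1)\bigr).
\]
By \eqref{Xn}, the number of $n$ with $j\leqslant X_{n}<j+1$ is $\OO(\ln(\me+j^{+}/|h|))$, and only integers
$j\geqslant-\OO(|h|)$ occur. The total change is therefore bounded by a constant multiple of
\[
\sum_{j\geqslant-\OO(|h|)}\ln\Bigl(\me+\frac{j^{+}}{|h|}\Bigr)
\Bigl((|h|+j^{+})\me^{-|j-\ln|\fs||}+\frac{\min(|\fs|\me^{-j},1)}{|h|}\Bigr)
=\OO\Bigl(\Lambda\ln\frac{\me\Lambda}{|h|}\Bigr).
\]
The error in \eqref{ustar} contributes only $\OO(1/\tau)$ to $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{Xn}, $\me^{\Theta_{0}}$ is the smallest of the numbers $\me^{\Theta_{n}}$ in modulus. Since
$\D\Theta_{0}\neq0$, \eqref{term} shows that it is a double pole of $u$ as a function of $\fs$. Expanding the
logarithms in \eqref{exact}, one obtains (i). Part (ii) was proved above. For fixed $a$, one has
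$\xi_{0}=\xi(1+\OO(h^{-1}))$ and $\D\Theta_{0}=4\sqrt3\,h+\OO(1)$, so (iii) follows from \eqref{term} and \eqref{tail}.
\end{proof}

\appendix
\section{Appendix: Proof of Proposition~\ref{propper}}\label{app}
In this appendix, the argument $m$ is omitted when $m=0$, and $\omega:=\me^{2\pi\mi/3}$.

\medskip\noindent
\textbf{(i) Small $t$.} Written as an integral over a fixed loop around $x_{1}$ and $x_{2}$, the function $\cA$ is
holomorphic at $(3,0)$ and vanishes when $x_{1}=x_{2}$. Since $V=3-E+3x^{2}+\dotsb$ for $m=0$, one has
$\cA'(3)=1/(2\sqrt3)$. This proves the assertions about $\cE$. Termwise integration in \eqref{periods} gives
\begin{equation}\label{hyp}
\cB(E)=2\pi\sqrt E\;{}_{2}F_{1}\bigl(-\tfrac16,\tfrac16;1;27E^{-3}\bigr),
\end{equation}
and the expansion of the hypergeometric function at the point $1$ yields
\[
\cB(E)=6\sqrt3+\frac{E-3}{2\sqrt3}\Bigl(1-\ln\frac{E-3}{432}\Bigr)+o(E-3).
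\]
By the Picard--Lefschetz formula, a circuit around $\cA=0$ changes $\cB$ by an integer multiple of $2\pi\mi\cA$. The
last expansion shows that the change is $-2\pi\mi\cA$. So $\cB+\cA\ln\cA$ is single-valued and bounded near $(3,0)$,
and hence holomorphic. The same expansion gives the first two terms of $\cF_{0}$. On the curve $t=0$, one has
$E=3+2m+\OO(m^{2})$, and $V=(\lambda-1)^{2}(\lambda+2)/\lambda$ at $m=0$, where $\lambda=\me^{x}$. Differentiation
under the integral sign gives
\[
\partial_{m}\cF_{0}(0,0)=2\int_{0}^{1}\frac{\md\lambda}{\sqrt{\lambda(\lambda+2)}}=2\ln(2+\sqrt3).
\]

\medskip\noindent
\textbf{(ii) Large $t$.} Let $E\to\infty$ with $|\arg E|\leqslant2\pi$ and $|m|\leqslant1$. Then
$\me^{x_{1}}\sim2/E$, $\me^{x_{2}}\sim-\me^{x_{3}}\sim\sqrt E$, and
$-V=E(1+\OO(E^{-2}))(1-\me^{x_{1}-x})(1-\me^{x-x_{2}})(1-\me^{x-x_{3}})$. Integrating along the segment
$[x_{1},x_{2}]$, one finds
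\begin{equation}\label{large}
\cA=\frac{3}{2\pi}\sqrt E\,\bigl(\ln E+\OO(1)\bigr),\qquad\partial_{E}\cA=\OO(E^{-1/2}\ln E),\qquad
\partial_{m}\cA=\OO(1).
\end{equation}
Also, $\cB\sim2\pi\sqrt E$. So $\cA$ can be inverted for large $|t|$ with $|\arg t|<0.9\pi$. The stated asymptotics
follow; that of $\partial_{t}\cF$ is obtained from Cauchy's formula.

\medskip\noindent
\textbf{(iii) Preliminaries for $m=0$.} Whenever the zeros of $V$ are simple, $4\pi\mi\,\partial_{E}\cA$ and
$2\,\partial_{E}\cB$ are independent periods of the holomorphic differential $\md x/\sqrt V$. Thus
$\partial_{E}\cA\neq0$, and $\Re(\partial_{E}\cB/\partial_{E}\cA)$ never vanishes. It is positive for $m=0$, $E>3$,
and hence under every continuation, also for $m\neq0$.

Now let $m=0$. By \eqref{hyp}, $\cB$ solves
\begin{equation}\label{pf}
4(E^{3}-27)\Pi''+E\Pi=0 .
\end{equation}
So does $\cA$, being a multiple of the variation of $\cB$ around $E=3$. By \eqref{large} and Frobenius' method,
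$\cA-\frac{3}{4\pi^{2}}\cB\ln E$ is $\sqrt E$ times a power series in $E^{-3}$. Therefore
\begin{equation}\label{rot}
\cA(\omega E)=\me^{\mi\pi/3}\Bigl(\cA(E)+\frac{\mi}{2\pi}\cB(E)\Bigr),\qquad\cB(\omega E)=\me^{\mi\pi/3}\cB(E).
\end{equation}
The function $Q(E):=\Re(\overline{\cA}\cB)$ is unchanged by \eqref{rot} and by the circuit around $E=3$. It is thus
single-valued, it tends to zero at the three roots of $E^{3}=27$, and it is positive where $E^{3}>27$.

The function $\cA$ is holomorphic for $|\arg E|<2\pi/3$ and continuous up to the boundary. Let $\mathcal{S}_{\pm}$ be
the sectors $0<\pm\arg E<2\pi/3$. The Taylor coefficients at $0$ of a solution of \eqref{pf} obey
$27(n+2)(n+3)\Pi_{n+3}=(n-\frac12)^{2}\Pi_{n}$. So there are solutions $f_{0}$ and $f_{1}$, positive on $(0,3]$, with
$f_{j}(\omega E)=\omega^{j}f_{j}(E)$ and $f_{j}(3)=1$. Their Wronskian is constant, so $f_{1}/f_{0}$ increases from
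$0$ to $1$ on $[0,3]$, and $\cA$ is a positive multiple of $f_{1}-f_{0}$. Together with \eqref{rot}, this gives
\begin{equation}\label{bdry}
\arg\cA(\omega E)\in[5\pi/6,\pi]\quad(0\leqslant E\leqslant3),\qquad
\arg\cA(\omega E)\in(\pi/3,5\pi/6)\quad(E>3).
\end{equation}
Since $\cA$ is real for $E\geqslant0$, \eqref{large} and the Phragm\'en--Lindel\"of principle give $\Im\cA>0$ in
$\mathcal{S}_{+}$.

\medskip\noindent
\textbf{(iv) Continuation along rays.} Fix $\theta\in(-\pi/2,5\pi/6)$, and continue $E(r):=\cE(r\me^{-\mi\theta})$ as
the solution of $\md E/\md r=\me^{-\mi\theta}/\cA'(E)$, $E(0)=3$. The number $4\pi\mi\cA'$ is a non-zero period of the
elliptic function $X=\me^{-x}$ of $\int\md x/\sqrt V$, which satisfies $X'^{2}=2X^{3}-EX^{2}+1$. By scaling, the
Laurent series of $X$ at a pole converges in a punctured disc of radius $c(1+|E|)^{-1/2}$. Hence
$|\md E/\md r|=\OO((1+|E|)^{1/2})$. The continuation can therefore stop at a finite $r$ only if $E(r)$ tends to a
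root of $E^{3}=27$, in which case $Q\to0$.

Along the ray, $Q=r\Re\beta$, where $\beta:=\me^{\mi\theta}\cB$. Here $\beta(0)=6\sqrt3\,\me^{\mi\theta}$, and
$\Re\beta$ increases strictly, because $\md\beta/\md r=\cB'/\cA'$. So, once $\Re\beta>0$, the continuation never
stops, and $\cB/(2\pi\mi\cA)=\beta/(2\pi\mi r)$ is not real. This settles the case $\theta\leqslant\pi/2$.

Let $\pi/2<\theta<5\pi/6$. The curve $E(r)$ enters $\mathcal{S}_{-}$. By the conjugate of \eqref{bdry}, the only
boundary points of $\mathcal{S}_{-}$ at which $\arg\cA=-\theta$ lie on the ray $\bar\omega(3,\infty)$, where $Q>0$.
As long as $\Re\beta\leqslant0$, the curve therefore cannot reach the boundary of $\mathcal{S}_{-}$, not even in the
limit. Hence the continuation exists for all $r$. Suppose that $\cB/(2\pi\mi\cA)=\varsigma\leqslant1$ at some $r$.
Then $\Re\beta=0$, so $E\in\mathcal{S}_{-}$, and \eqref{rot} gives
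\[
\cA(\omega E)=(1-\varsigma)\,r\,\me^{\mi(\pi/3-\theta)}.
\]
Its imaginary part is not positive, although $\omega E\in\mathcal{S}_{+}$. This contradiction proves part (iii) of the
proposition.

Continuation along all rays, together with complex conjugation, makes $\cE(t,0)$ holomorphic for $|\arg t|<5\pi/6$,
with $\cE^{3}\neq27$. On compact parts of this sector, the implicit function theorem extends $\cE$ to small $m$. Small
and large $|t|$ are covered by steps (i) and (ii). The three extensions agree on their overlaps, since they agree for
$t>0$ and small real $m$.\qed

\end{document}
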